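\documentclass[a4paper,12pt]{amsart}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=455pt]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\PP}{\ensuremath{\mathsf{P}}}
\newcommand{\APX}{\ensuremath{\mathsf{APX}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title[Cliques in $H$-graphs and string graphs]{Beyond cactus graphs -- finding cliques in $H$-graphs and string graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $H$-graphs of Bir\'o, Hujter and Tuza record how connected sets meet in a subdivision of a host graph $H$. Suitable hosts give interval, circular-arc, chordal and string graphs, and a central aim of the area is to determine the hosts for which a given problem is tractable. For Maximum Clique, Chaplick, T\"opfer, Voborn\'ik and Zeman gave a polynomial-time algorithm when $H$ is a cactus, and proved \APX-hardness when the double triangle is a minor of $H$.

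This work classifies the problem for all hosts. The main results are as follows:
\begin{itemize}
\item Maximum Clique is solvable in polynomial time in $H$-graphs if neither $K_4$ nor the double triangle is a minor of $H$, and it is \APX-hard otherwise. The algorithm needs no model, although finding one is \NP-hard for most of these hosts.
\item In the hard case the best approximation ratio lies between $t^{\delta}$ and $(t+1)/2$, where $t$ is the treewidth of $H$ and $\delta>0$ is an absolute constant.
\item In string graphs, and even in outerstring graphs, Maximum Clique is \NP-hard to approximate within $n^{1/4-\eps}$.
\end{itemize}
So for every minor-closed family of hosts the problem is polynomial, \APX-complete, or hard to approximate within a polynomial factor.

The algorithm rests on the existence of bisimplicial vertices. The strong lower bounds come from Hasse diagrams built on point-line incidences.
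\end{abstract}

\maketitle

\section{Introduction}

Many graph classes arise by taking connected sets in some space and joining two of them when they meet. Bir\'o, Hujter and Tuza~\cite{BHT} proposed to take a graph as this space.

Let $F$ be a connected graph, called the \emph{host}. A \emph{model} of a graph $G$ on $F$ is a map $\phi$ from $V(G)$ to non-empty subsets of $V(F)$ such that:
\begin{itemize}
\item each set $\phi(v)$ is connected in $F$,
\item two distinct vertices $u,v$ are adjacent exactly when $\phi(u)$ meets $\phi(v)$.
\end{itemize}
An \emph{$H$-model} is a model on a subdivision of $H$, and an \emph{$H$-graph} is a graph that has one. For a family $\HH$, an \emph{$\HH$-graph} is an $H$-graph for some connected $H\in\HH$. Such graphs are also called region intersection graphs~\cite{Lee}. The standard examples are:
\begin{itemize}
\item interval graphs, where the host is a path,
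\item circular-arc graphs, where it is a cycle,
\item chordal graphs, where it is an arbitrary tree,
\item string graphs (intersection graphs of curves in the plane), where it is an arbitrary planar graph.
\end{itemize}

Chaplick, T\"opfer, Voborn\'ik and Zeman~\cite{CTVZ} began the systematic study of how the complexity of basic problems depends on the host. A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} et al.~\cite{Lollipop} continued it for recognition. They gave a polynomial-time algorithm for a cycle with a pendant edge, and proved \NP-completeness for every host with two cycles. Hence for most hosts an algorithm cannot start by computing a model, and it matters whether it needs one.

We study the following problem.

\medskip
\noindent\textbf{Maximum Clique:}\\
\begin{tabular}{rl}
\textbf{Input:}& A graph $G$ on $n$ vertices with non-negative vertex weights,\\
\textbf{Output:}& A clique of $G$ of maximum weight.
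\end{tabular}
\medskip

Gavril solved the unweighted problem in polynomial time in chordal graphs~\cite{Gav72} and in circular-arc graphs~\cite{Gav74}. Chaplick et al.~\cite{CTVZ} extended this to all cactus hosts. They also proved \APX-hardness whenever the host has as a minor the \emph{double triangle} $\Delta$, that is, the triangle with every edge doubled. Their results leave open all hosts in between, such as the diamond and $K_4$. Fomin, Golovach and Raymond~\cite{FGR} gave a polynomial kernel in terms of the solution size and the size of $H$.

In string graphs the problem is \NP-hard~\cite{MP92}, even for rays~\cite{CCL}, and it is \APX-hard, even for ellipses~\cite{AW}. We know of no earlier result that excludes a constant-factor approximation in string graphs.

\subsection{Our results}
Call a graph \emph{tame} if it has neither $K_4$ nor $\Delta$ as a minor. Cactus graphs, fans, ladders and the graphs $K_{2,r}$ are tame. Since $\Delta$ is the planar dual of $K_{2,3}$, the connected tame graphs are the planar graphs with outerplanar duals.

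Our algorithms allow arbitrary weights, and our lower bounds hold for unit weights. The first result settles the exact problem.

\begin{theorem}\label{thm:dichotomy}
Let $H$ be a connected graph.
\begin{enumerate}
\item If $H$ is tame, then Maximum Clique is solvable in polynomial time in $H$-graphs. One algorithm serves all tame hosts: given only a weighted graph $G$, it returns a maximum weight clique or correctly reports that $G$ has no model on a tame host.
\item If $H$ is not tame, then Maximum Clique is \APX-hard in $H$-graphs, and under ETH it cannot be solved in time $2^{o(n)}$. This holds even if an $H$-model is given.
\end{enumerate}
\end{theorem}

Thus the algorithm is robust in the sense of Raghavan and Spinrad~\cite{RS}. It covers, for instance, the diamond and the butterfly, for which recognition is \NP-complete~\cite{CTVZ,Lollipop}.

The dichotomy has a structural explanation. A vertex is \emph{bisimplicial} if its closed neighbourhood is a union of two cliques.

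\begin{theorem}\label{thm:bisimplicial}
A connected graph $H$ is tame if and only if every non-empty $H$-graph has a bisimplicial vertex.
\end{theorem}

For the other hosts, approximability is governed by treewidth.

\begin{theorem}\label{thm:treewidth}
There is a constant $\delta>0$ such that the following holds for every connected graph $H$ that is not tame. Let $t$ be the treewidth of $H$. For graphs given with an $H$-model, Maximum Clique can be approximated within $(t+1)/2$ in polynomial time, and it is \NP-hard to approximate within $t^{\delta}$.
\end{theorem}

When the host is allowed to grow, the hardness becomes polynomial in $n$. An \emph{outerstring graph} is an intersection graph of curves that lie in a disk and start on its boundary.

\begin{theorem}\label{thm:string}
For every $\eps>0$, Maximum Clique is \NP-hard to approximate within $n^{1/4-\eps}$ in string graphs. This holds even for outerstring graphs that have no three pairwise non-adjacent vertices and are given with a model on a planar host.
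\end{theorem}

Closing a family of hosts under minors does not change the graphs it represents (Observation~\ref{obs:minor}). So the next theorem covers every class of $\HH$-graphs.

\begin{theorem}\label{thm:families}
Let $\HH$ be a minor-closed family of graphs. For $\HH$-graphs given with a model, Maximum Clique is:
\begin{enumerate}
\item solvable in polynomial time, if all members of $\HH$ are tame,
\item \APX-complete, if $\HH$ has bounded treewidth and some member is not tame,
\item \NP-hard to approximate within $n^{1/4-\eps}$ for every $\eps>0$, if $\HH$ has unbounded treewidth.
\end{enumerate}
\end{theorem}

We do not know the optimal exponents in Theorems~\ref{thm:treewidth} and~\ref{thm:string}.

\subsection{Tools}
Piercing a family of sets with two points, and then solving a bipartite problem in the complement, is Gavril's method for circular arcs~\cite{Gav74}. We show that it works for exactly the tame hosts.

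To prove hardness for $K_4$ we represent complements of evenly subdivided graphs. This scheme goes back to Middendorf and Pfeiffer~\cite{MP92}, and it was used for $\Delta$ in~\cite{CTVZ}.

Theorems~\ref{thm:treewidth} and~\ref{thm:string} build on two earlier ideas. First, complements of Hasse diagrams are string graphs, as shown by Sinden~\cite{Sinden} and by Middendorf and Pfeiffer~\cite{MP93}. We prove a version in which one planar host represents infinitely many graphs. Second, Suk and Tomon~\cite{ST} used point-line incidences to construct Hasse diagrams with small independence number. We show that if the slopes of their lines are labelled by the vertices of a graph, then the independence number of that graph can be recovered up to a factor of $3$. Transferring hardness through a product with a fixed graph is in the spirit of Chalermsook, Laekhanukit and Nanongkai~\cite{CLN}.

The remaining sections contain:
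\begin{itemize}
\item Section~\ref{sec:prelim}: notation and the results that we quote,
\item Section~\ref{sec:tame}: the structure theorem and both algorithms,
\item Section~\ref{sec:K4}: hardness for $K_4$, which completes Theorems~\ref{thm:dichotomy} and~\ref{thm:bisimplicial},
\item Section~\ref{sec:hasse}: planar models built from Hasse diagrams,
\item Section~\ref{sec:inapprox}: the proofs of Theorems~\ref{thm:treewidth}, \ref{thm:string} and~\ref{thm:families}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and minors}
Graphs are finite and simple. Multigraphs may have parallel edges but no loops. We write $\overline G$ for the complement of $G$, and $\alpha(G)$ and $\omega(G)$ for its independence and clique numbers. For a vertex set $R$, let $N(R)$ be the set of vertices outside $R$ that have a neighbour in $R$. We put $[m]=\{1,\dots,m\}$.

A multigraph $J$ is a \emph{minor} of a multigraph $F$ if $F$ has pairwise disjoint connected \emph{branch sets} $B_x$, for $x\in V(J)$, such that there are at least as many edges between $B_x$ and $B_y$ as between $x$ and $y$. This relation is transitive.

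\begin{observation}\label{obs:minor}
If $J$ is a minor of a fixed connected graph $H$, then a model on a subdivision of $J$ can be turned into an $H$-model of the same graph in polynomial time.
\end{observation}
\begin{proof}
Represent the edges of $J$ by distinct edges of $H$ and subdivide these in the same way. In each set of the model, replace every vertex of $J$ by its branch set.
\end{proof}

\begin{observation}\label{obs:subdivision}
Every subdivision of a tame graph is tame.
\end{observation}
\begin{proof}
Both $K_4$ and $\Delta$ have minimum degree at least $3$. So a subdividing vertex is either in no branch set, or has a neighbour in its own branch set. In both cases the minor survives when the vertex is suppressed.
\end{proof}

\begin{observation}\label{obs:twopaths}
If $P$ and $P'$ are distinct $s$--$t$ paths in a multigraph, then $V(P\cup P')$ splits into connected sets $S\ni s$ and $T\ni t$ with at least two edges between them.
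\end{observation}
\begin{proof}
Extend $P$ to a spanning tree of $P\cup P'$, and delete from this tree an edge $e$ of $P$ that is not on $P'$. The two parts are joined by $e$ and by an edge of $P'$.
\end{proof}

A \emph{homomorphism} from $X$ to $D$ is a map $V(X)\to V(D)$ that sends edges to edges. It is \emph{locally injective} if it is injective on the neighbourhood of every vertex.

\subsection{Partially ordered sets}
A pair $u<u'$ in a poset is a \emph{cover pair} if no element lies strictly between $u$ and $u'$. The \emph{Hasse diagram} is the undirected graph of cover pairs. It has no triangles. If an acyclic digraph has no arc from the first to the last vertex of a directed path with at least two arcs, then its arcs are exactly the cover pairs of its reachability order.

\subsection{Equality tests}\label{sec:test}
On a path with vertices $0,1,\dots,\ell$, put
\[
L(i)=\{0,\dots,i\}\quad\text{and}\quad R(i)=\{i+1,\dots,\ell\}\qquad(1\le i<\ell).
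\]
Each of these sets contains exactly one end of the path, and $L(i)$ meets $R(j)$ if and only if $i>j$.

When $m$ is fixed and $p\in[m]$, we write $\bar p=m+1-p$. Take two paths with $m$ inner vertices each. Suppose one set uses $L(p)$ on the first path and $L(\bar p)$ on the second, and another set uses $R(p')$ and $R(\bar p')$. Then the two sets avoid each other on both paths if and only if $p=p'$. We call this an \emph{equality test}.

\subsection{Quoted results}
In the following theorem the inapproximability statements hold already for estimating the value $\alpha(G)$.

\begin{theorem}\label{thm:quoted}\
\begin{enumerate}
\item\label{q:cubic} Maximum Independent Set is \APX-hard in cubic graphs~\cite{AK}. Under ETH it cannot be solved in time $2^{o(|V(G)|+|E(G)|)}$ in general graphs~\cite{IPZ}.
\item\label{q:general} For every $\eps>0$, it is \NP-hard to approximate $\alpha(G)$ within $|V(G)|^{1-\eps}$~\cite{Zuc}.
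\item\label{q:degree} There is $\gamma>0$ such that, for every sufficiently large fixed $d$, it is \NP-hard to approximate $\alpha(G)$ within $d^{\gamma}$ in graphs of maximum degree at most $d$~\cite{AFWZ}.
\item\label{q:grid} There is $\beta$ such that every planar graph on $N\ge2$ vertices is a minor of every graph of treewidth at least $N^{\beta}$~\cite{CC,RST}.
\end{enumerate}
\end{theorem}

We also use two textbook facts. A graph with at least two vertices and no $K_4$ minor has two vertices of degree at most $2$. A maximum weight clique in the complement of a bipartite graph can be found by one minimum cut computation.

\section{Tame hosts -- bisimplicial vertices, algorithms}\label{sec:tame}

In this section we prove the positive parts of Theorems~\ref{thm:dichotomy}, \ref{thm:bisimplicial} and~\ref{thm:treewidth}. We first find a place where a tame multigraph is thin.

\begin{lemma}\label{lem:thin}
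Let $Q$ be a connected multigraph with at least two vertices and with no $K_4$ or $\Delta$ minor. Then some vertex of $Q$ has exactly one neighbour, or has exactly two neighbours and is joined to one of them by a single edge.
\end{lemma}
\begin{proof}
Assume that every vertex has at least two neighbours. Let $B$ be an end-block of the underlying simple graph. It is $2$-connected and contains at most one cut vertex of $Q$. As $B$ has two vertices of degree $2$, one of them, say $x$, is not a cut vertex. So $x$ has exactly two neighbours $s,t$ in $Q$. We may assume that it is joined to each of them by at least two edges.

If the multigraph $Q[V(B)]-x$ had two distinct $s$--$t$ paths, then $\{x\}$ and the two sets from Observation~\ref{obs:twopaths} would give a $\Delta$ minor. Hence it has exactly one such path $P$, and no edge of $P$ has a parallel edge.

Every edge of $B-x$ lies on a cycle of $B$ through $xs$, and therefore lies on $P$. So $B$ is the cycle formed by $P$ and $x$. One of $s,t$ is not a cut vertex of $Q$. It has exactly two neighbours, and a single edge joins it to its neighbour on $P$.
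\end{proof}

\begin{lemma}\label{lem:pierce}
Let $\phi$ be a model of a non-empty graph $G$ on a tame host $F$. Then there are $v\in V(G)$ and a set of at most two vertices of $F$ that meets $\phi(u)$ for every $u\in N[v]$. In particular, $v$ is bisimplicial.
\end{lemma}
\begin{proof}
Call $W\subseteq V(F)$ a \emph{skeleton} if:
\begin{itemize}
\item[(S1)] every set $\phi(u)$ meets $W$,
\item[(S2)] every component of $F-W$ has at most two neighbours in $W$.
\end{itemize}
The set $V(F)$ is a skeleton. Let $W$ be an inclusion-minimal one. If $|W|=1$ we are done, so assume $|W|\ge2$.

A \emph{link} is a path of $F$ that joins two distinct vertices of $W$ and has no inner vertex in $W$. Let $Q$ be the multigraph on $W$ in which $s,t$ are joined by one edge if there is exactly one $s$--$t$ link, and by two edges if there are several. It is connected because $F$ is. By (S2), links with different pairs of ends have disjoint interiors. Using Observation~\ref{obs:twopaths} for the double edges, we see that $Q$ is a minor of $F$. Let $x\in W$ be the vertex given by Lemma~\ref{lem:thin}.

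Let $R$ be the component of $F-(W\setminus\{x\})$ that contains $x$. Then $N(R)$ is the set of neighbours of $x$ in $Q$, so $W\setminus\{x\}$ satisfies (S2). By minimality it violates (S1). Thus
\[
A=\{u\in V(G):\phi(u)\cap W=\{x\}\}
\]
is non-empty. For $u\in A$ we have $\phi(u)\subseteq R$. Conversely:
\begin{equation}\label{eq:inA}
\text{if $\phi(u)$ meets $R$ and avoids $N(R)$, then $u\in A$.}
\end{equation}
Indeed, such a set lies in $R$, and it meets $W$ by (S1).

If $N(R)=\{t\}$, take any $v\in A$. By~\eqref{eq:inA}, every set that meets $\phi(v)$ contains $x$ or $t$.

Otherwise $N(R)=\{s,t\}$, and we may assume that there is exactly one $x$--$s$ link $p_0p_1\dots p_m$, where $p_0=x$ and $p_m=s$. It is the only $x$--$s$ path in $F'=F[R\cup\{s\}]$. So each of its edges is a bridge of $F'$ that separates $x$ from $s$. It follows that for $u\in A$ the set $\phi(u)$ meets the link in an initial segment $p_0,\dots,p_{i(u)}$ with $i(u)<m$. Choose $v\in A$ for which $i=i(v)$ is smallest.

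We claim that every set $\phi(u)$ that meets $\phi(v)$ and avoids $t$ contains $p_i$. If it also avoids $s$, then $u\in A$ by~\eqref{eq:inA}, and the claim follows from the choice of $v$. If it contains $s$, then it contains a path from $\phi(v)$ to $s$. This path avoids $t$, so it lies in $F'$. The bridge $p_ip_{i+1}$ separates $\phi(v)$ from $s$ in $F'$, so the path passes through $p_i$. Hence $\{p_i,t\}$ is the required set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(1)]
While the graph is non-empty, look for a vertex $v$ such that the complement of $G[N[v]]$ is bipartite. If there is one, record a maximum weight clique of $G[N[v]]$ and delete $v$.

If all vertices get deleted, return the heaviest recorded clique. It is optimal, because an optimal clique lies in $N[v]$ at the moment when its first vertex $v$ is deleted.

If the procedure gets stuck, then an induced subgraph of the input has no bisimplicial vertex. By Lemma~\ref{lem:pierce}, the input has no model on a tame host. By Observation~\ref{obs:subdivision}, it is not an $H$-graph for any tame $H$.
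\end{proof}

For arbitrary hosts, two points still catch a fair share of a clique.

\begin{lemma}\label{lem:approx}
Given a model on a host of treewidth at most $t$, where $t\ge1$, Maximum Clique can be approximated within $(t+1)/2$ in polynomial time.
\end{lemma}
\begin{proof}
For each pair of host vertices, find a maximum weight clique among the sets that contain at least one of the two. Return the heaviest clique found.

Let $K$ be an optimal clique, and fix a tree decomposition of the host of width at most $t$. For $v\in K$, the bags that meet $\phi(v)$ form a subtree, and these subtrees pairwise intersect. So one bag meets all the sets $\phi(v)$ with $v\in K$. Assign each $v\in K$ to a vertex of this bag that lies in $\phi(v)$. The two heaviest classes carry at least a fraction $2/(t+1)$ of the weight of $K$.
\end{proof}

\section{APX-hardness for $K_4$-graphs}\label{sec:K4}

Let $S_r(G)$ be the graph obtained from $G$ by inserting $r$ new vertices into every edge. The first lemma is from~\cite{CTVZ}, and we recall its short proof.

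\begin{lemma}\label{lem:delta}
For every graph $G$, a model of $\overline{S_2(G)}$ on a subdivision of $\Delta$ can be constructed in polynomial time.
\end{lemma}
\begin{proof}
Number the vertices and edges of $G$ by $1,\dots,m$. Let $a,b,c$ be the vertices of $\Delta$, and insert $m$ vertices into each of its six edges. The set of each vertex of $G$ contains $a$. If an edge $e=uv$ becomes the path $u,y_1,y_2,v$, then the set of $y_1$ contains $b$ and the set of $y_2$ contains $c$.

Place an equality test on each pair of parallel paths. Every vertex of $G$ uses its own number in both tests at $a$. The vertex $y_1$ uses $u$ towards $a$ and $e$ towards $c$. The vertex $y_2$ uses $v$ towards $a$ and $e$ towards $b$. Then two sets are disjoint exactly when their vertices are adjacent in $S_2(G)$.
\end{proof}

The graph $K_4$ has too few edges for separate tests. We arrange five types of sets in a cycle and let the five tests share edges.

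\begin{lemma}\label{lem:K4}
For every graph $G$, a $K_4$-model of $\overline{S_8(G)}$ can be constructed in polynomial time.
\end{lemma}
\begin{proof}
Let $m=|V(G)|+2|E(G)|$, and let $a,b,c,d$ be the vertices of $K_4$. Insert $2m$ vertices into the edge $ad$ and $m$ vertices into each other edge. Number each of the six resulting paths from its alphabetically first end.

\emph{The sets.} The \emph{type} of a set is the set of vertices of $K_4$ that it contains. We use five types, with parameters $p,q\in[m]$. The table gives the part of each set on each path. A dash means that no inner vertex of the path is used.
\[
\begin{array}{c|cccccc}
\text{type}& ab & ac & ad & bc & bd & cd\\\hline
\{a\}   & L(\bar p) & L(p) & L(m+\bar p) & - & - & -\\
\{b,c\} & R(\bar p) & R(p) & - & \text{all} & L(q) & L(\bar q)\\
\{d\}   & - & - & R(\bar q) & - & R(q) & R(\bar q)\\
\{a,b\} & \text{all} & L(p) & L(\bar q) & L(\bar p) & L(q) & -\\
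\{c,d\} & - & R(p) & R(m+\bar p) & R(\bar p) & - & \text{all}
\end{array}
\]
All these sets are connected. Two sets whose types share a vertex intersect. There are six pairs of disjoint types, and they behave as follows:
\begin{itemize}
\item $\{a\}$ and $\{d\}$ always meet on $ad$, because $m+\bar p>m\ge\bar q$,
\item $\{a\}$ and $\{b,c\}$ test equality of $p$ on $ac$ and $ab$,
\item $\{a\}$ and $\{c,d\}$ test equality of $p$ on $ac$ and $ad$,
\item $\{a,b\}$ and $\{c,d\}$ test equality of $p$ on $ac$ and $bc$, and they never meet on $ad$, because $\bar q\le m$,
\item $\{b,c\}$ and $\{d\}$ test equality of $q$ on $bd$ and $cd$,
\item $\{a,b\}$ and $\{d\}$ test equality of $q$ on $bd$ and $ad$.
\end{itemize}
In each case, on every path not mentioned, at least one of the two types has a dash. So two sets are disjoint exactly when their types form one of the last five pairs and the tested parameters are equal.

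\emph{The assignment.} Give every vertex $u$ of $G$ one number, also denoted $u$, and give every edge $e$ two numbers $e$ and $e'$. Let all these numbers be distinct elements of $[m]$. If the edge $e=uv$ becomes the path $u,y_1,\dots,y_8,v$, assign types and parameters as follows:
\[
\begin{array}{c|cccccccccc}
 & u & y_1 & y_2 & y_3 & y_4 & y_5 & y_6 & y_7 & y_8 & v\\\hline
\text{type} & \{a\} & \{b,c\} & \{d\} & \{a,b\} & \{c,d\} & \{a\} & \{b,c\} & \{d\} & \{b,c\} & \{a\}\\
p & u & u & & e & e & e & e & & v & v\\
q & & e & e & e & & & e' & e' & e' &
\end{array}
\]
The value $p=u$ makes $u$ disjoint from its neighbours in $S_8(G)$. The value $p=e$ gives the disjoint pairs $y_3y_4$, $y_4y_5$ and $y_5y_6$. The value $q=e$ gives $y_1y_2$ and $y_2y_3$, and $q=e'$ gives $y_6y_7$ and $y_7y_8$. There are no other disjoint pairs, so this is a model of $\overline{S_8(G)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(2)]
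Let $H$ be a host that is not tame. By Lemmas~\ref{lem:delta} and~\ref{lem:K4} and Observation~\ref{obs:minor}, for some $r\in\{1,4\}$ we can construct an $H$-model of $\overline{S_{2r}(G)}$ for every $G$.

We use Poljak's identity~\cite{Poljak}
\[
\alpha(S_{2r}(G))=\alpha(G)+r|E(G)|.
\]
An independent set of $G$ extends by $r$ vertices on each subdivided edge. Conversely, an independent set of $S_{2r}(G)$ has at most $r$ inner vertices on each edge, and at most $r-1$ if it contains both ends. Deleting one end of each such edge leaves an independent set of $G$, and the total loss is at most $r|E(G)|$.

If $G$ is cubic, then $r|E(G)|\le6|V(G)|\le24\alpha(G)$, so this is an L-reduction. For every $G$, the new graph has at most $|V(G)|+8|E(G)|$ vertices. Both claims now follow from Theorem~\ref{thm:quoted}\eqref{q:cubic}.
\end{proof}

The constants in this proof do not depend on $H$. So there is an absolute constant $\eta>0$ such that approximation within $1+\eta$ is \NP-hard for every host that is not tame.

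\begin{proof}[Proof of Theorem~\ref{thm:bisimplicial}]
For tame $H$ apply Observation~\ref{obs:subdivision} and Lemma~\ref{lem:pierce}. Otherwise take for $G$ two disjoint triangles in the proof above. Then $S_{2r}(G)$ consists of two disjoint odd cycles, and its complement is an $H$-graph. In this complement every neighbourhood contains the complement of an odd cycle, so no vertex is bisimplicial.
\end{proof}

\section{Planar models from Hasse diagrams}\label{sec:hasse}

This section proves the following representation lemma. The host depends only on the poset, and not on the graph $X$.

\begin{lemma}\label{lem:cylinder}
Let $P$ be a poset with $N\ge2$ elements and Hasse diagram $D$. In polynomial time one can construct a planar graph $H_P$ with $O(N^4)$ vertices and with the following property. Given a graph $X$ and a locally injective homomorphism $\tau\colon X\to D$, one can construct in polynomial time an $H_P$-model of $\overline X$ in which every set meets the outer cycle.
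\end{lemma}

The elements of $P$ will be paths running along a cylinder of circumference $M=4N$. Call $h\colon P\to\mathbb Z$ a \emph{height function} if
\begin{equation}\label{eq:height}
2\le h(u')-h(u)\le M-2\qquad\text{for every cover pair }u<u'.
\end{equation}
Modulo $M$, such a function keeps the two elements of every cover pair at distance at least $2$. We first show that any two elements can be brought to distance exactly $2$.

\begin{lemma}\label{lem:height}
For any distinct $v,w\in P$ one can compute a height function $h$ with values in $[-2N,4N]$ such that $h(w)-h(v)\equiv\pm2\pmod M$.
\end{lemma}
\begin{proof}
Fix a linear extension $\lambda\colon P\to[N]$, and assume $\lambda(v)<\lambda(w)$.

Suppose first that there is no $z$ with $v<z<w$. List the elements other than $v,w$ that lie below $v$ or below $w$, then $v$, then $w$, and then the rest. Order the first and the last group by $\lambda$. This is a linear extension in which $v$ and $w$ are consecutive. Let $h$ be twice the position in this list.

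Now suppose that $v<z<w$ for some $z$. Put $f(u)=1$ if $u\ge w$, put $f(u)=-1$ if $u\le v$, and put $f(u)=0$ otherwise. The function $f$ is monotone. It grows by at most $1$ along a cover pair $u<u'$, since otherwise $u\le v<z<w\le u'$. Let
\[
K=2N-1-(\lambda(w)-\lambda(v))\qquad\text{and}\qquad h=2\lambda+Kf.
\]
We have $0<K\le2N-2$. Along a cover pair, $h$ grows by at least $2$ and by at most $2(N-1)+K\le M-2$. Finally, $h(w)-h(v)=2(\lambda(w)-\lambda(v))+2K=M-2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cylinder}]
\emph{The host.} For each pair $\{v,w\}$ of distinct elements, write down three consecutive copies of its function from Lemma~\ref{lem:height}. Between the functions $h$ and $h'$ of successive pairs, insert the functions
\[
\Big\lfloor h+\frac{i}{6N}(h'-h)\Big\rfloor,\qquad i=1,\dots,6N-1.
\]
The inequalities~\eqref{eq:height} are preserved by convex combinations. Their bounds are integers, so they are also preserved by rounding down. We obtain height functions $h_1,\dots,h_\ell$, with $\ell=O(N^3)$, in which consecutive functions differ by at most $1$ on each element. Put $h_0=h_1$.

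Let $H_P$ be the cylindrical grid on $\mathbb Z_M\times[\ell]$. Thus $(i,j)$ is adjacent to $(i+1,j)$ and, if $j<\ell$, to $(i,j+1)$. The cycle with second coordinate $j$ is \emph{ring} $j$. We draw $H_P$ in the plane with ring $1$ as the outer cycle.

\emph{Base sets.} For $u\in P$ let
\[
B(u)=\big\{(h_{j-1}(u),j),\ (h_j(u),j)\ :\ j\in[\ell]\big\},
\]
with first coordinates taken modulo $M$. This set is connected and meets ring $1$. If $u<u'$ is a cover pair and $i,i'\in\{j-1,j\}$, then $h_{i'}(u')-h_i(u)$ lies in $[1,M-1]$. Hence $B(u)\cap B(u')=\emptyset$ for every edge $uu'$ of $D$.

\emph{Channels.} The second and third copies of the function of $\{v,w\}$ give two rings $j$ with $h_{j-1}=h_j$. We reserve these rings for $\{v,w\}$. In a reserved ring every base set has exactly one vertex, and the vertices of $B(v)$ and $B(w)$ are joined by a path of length $2$. Call this path a \emph{channel} of $\{v,w\}$.

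Let $m=|V(X)|$, and subdivide every channel so that it has $m$ inner vertices. No base set uses an edge of a reserved ring, so the base sets stay connected.

\emph{The model.} For $x\in V(X)$, start with $\phi(x)=B(\tau(x))$. Consider a pair $\{v,w\}$. Since $\tau$ is a locally injective homomorphism, each component of $X[\tau^{-1}(\{v,w\})]$ is a single vertex or an edge between $\tau^{-1}(v)$ and $\tau^{-1}(w)$. Number these components by distinct elements of $[m]$. Place an equality test on the two channels of $\{v,w\}$, directed from $v$ to $w$. The vertices of $\tau^{-1}(v)$ take the parts $L$, the vertices of $\tau^{-1}(w)$ take the parts $R$, and each vertex uses the number of its component. Do this for all pairs. The sets $\phi(x)$ remain connected.

\emph{Correctness.} Let $x,x'$ be distinct and non-adjacent in $X$. If $\tau(x)=\tau(x')$, their sets share a base set. Otherwise they use different numbers in the test of $\{\tau(x),\tau(x')\}$, so their sets meet in one of its channels.

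Now let $xx'\in E(X)$, and put $u=\tau(x)$ and $u'=\tau(x')$. Then $uu'\in E(D)$, so the base sets are disjoint. In the two rings reserved for $\{u,u'\}$ the sets $\phi(x)$ and $\phi(x')$ are disjoint, as they use the same number.

Consider a ring reserved for $\{u,z\}$ with $z\ne u'$. There $\phi(x')$ consists of the single vertex of $B(u')$. By~\eqref{eq:height}, before subdivision this vertex was at distance at least $2$ along the ring from the vertex of $B(u)$. So it is not an inner vertex of the channel, and it is not in $\phi(x)$. Rings reserved for $\{u',z\}$ are symmetric. Everywhere else both sets coincide with their base sets. Hence $\phi(x)\cap\phi(x')=\emptyset$.
\end{proof}

Draw the host in a disk, with ring $1$ on the boundary. Tracing a spanning tree of each set from its vertex in ring $1$ shows that $\overline X$ is an outerstring graph.

\section{Inapproximability for string graphs and for hosts of large treewidth}\label{sec:inapprox}

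We begin with the Hasse diagram of Suk and Tomon~\cite{ST}. For $k\ge2$, let $D_k$ be the graph on $[k]\times[k]\times[k^2]$ defined as follows. A vertex $(s,x,b)$ stands for the line $\xi\mapsto s\xi+b$ with a marked point at abscissa $x$. There is an edge, directed from $(s,x,b)$ to $(s',x',b')$, if
\[
s<s',\qquad x<x',\qquad sx'+b=s'x'+b'.
\]
In words, we walk to the right along the first line and turn onto a steeper line at its marked point.

\begin{lemma}[\cite{ST}]\label{lem:ST}
The graph $D_k$ is the Hasse diagram of a poset with $k^4$ elements.
\end{lemma}
\begin{proof}
The orientation is acyclic. Take a directed path with $r\ge3$ vertices, with lines $g_1,\dots,g_r$ and abscissas $x_1<\dots<x_r$. The lines $g_i$ and $g_{i+1}$ agree at $x_{i+1}$, and $g_{i+1}$ is steeper. Therefore
\[
g_r(x_r)\ge\dots\ge g_2(x_r)>g_1(x_r),
\]
where the last inequality is strict because $x_r>x_2$. So there is no edge from the first vertex of the path to the last.
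\end{proof}

\emph{Construction.} Let $G$ be a graph, and let $c\colon V(G)\to[k]$ give different colours to vertices at distance $1$ or $2$. Define a graph $X=X(G,c)$ on $V(G)\times[k]\times[k^2]$. Put $\tau(v,x,b)=(c(v),x,b)$. Two vertices $(v,x,b)$ and $(v',x',b')$ are adjacent in $X$ if $vv'\in E(G)$ and their images under $\tau$ are adjacent in $D_k$.

\begin{lemma}\label{lem:product}
The map $\tau$ is a locally injective homomorphism from $X$ to $D_k$, and
\[
k^3\alpha(G)\ \le\ \alpha(X)\ \le\ 3k^3\alpha(G).
\]
\end{lemma}
\begin{proof}
By definition $\tau$ is a homomorphism. Suppose two neighbours of $(v,x,b)$ have the same image. Their first coordinates are neighbours of $v$ of the same colour, so they are equal. The other two coordinates agree as well. Thus $\tau$ is locally injective.

If $I$ is independent in $G$, then $I\times[k]\times[k^2]$ is independent in $X$. This gives the lower bound.

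Let $S$ be independent in $X$. For every pair $(v,b)$, discard from $S$ the member $(v,x,b)$ with the smallest $x$, if there is one. Since $c$ is a proper colouring, $|V(G)|\le k\alpha(G)$. So we discard at most $|V(G)|k^2\le k^3\alpha(G)$ members.

Group the remaining members $(v,x,b)$ by their marked point $(x,\,c(v)x+b)$. This point lies in $[k]\times[2k^2]$, so there are at most $2k^3$ groups. Within a group, $v$ determines the member.

We claim that the first coordinates in a group form an independent set of $G$. Suppose that $(v,x,b)$ and $(v',x,b')$ are in the same group, with $vv'\in E(G)$ and $c(v)<c(v')$. As $(v,x,b)$ was not discarded, $S$ contains a member $(v,x_0,b)$ with $x_0<x$. Since $c(v)x+b=c(v')x+b'$, this member is adjacent to $(v',x,b')$. This contradicts the independence of $S$.

So each group has at most $\alpha(G)$ members, and $|S|\le k^3\alpha(G)+2k^3\alpha(G)$.
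\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:string}]
Given a graph $G$ on $k\ge2$ vertices, let $c\colon V(G)\to[k]$ be a bijection and let $X=X(G,c)$. Then $X$ has $n=k^4$ vertices. By Lemmas~\ref{lem:cylinder}, \ref{lem:ST} and~\ref{lem:product}, $\overline X$ is an outerstring graph, and we can construct a model of it on a planar host in polynomial time. It has no three pairwise non-adjacent vertices, because $X$ maps homomorphically to the triangle-free graph $D_k$.

By Lemma~\ref{lem:product}, an approximation of $\omega(\overline X)=\alpha(X)$ within $n^{1/4-\eps}$ gives an approximation of $\alpha(G)$ within $3k^{1-4\eps}$. For large $k$ this is at most $k^{1-\eps}$, so Theorem~\ref{thm:quoted}\eqref{q:general} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:treewidth}]
The host $H$ contains a cycle, so $t\ge2$. Subdividing does not change its treewidth, and Lemma~\ref{lem:approx} gives the algorithm.

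For the lower bound, fix a large $d$ and put $k=d^2+1$. Let $H_d$ be the planar host that Lemma~\ref{lem:cylinder} assigns to the poset of $D_k$. It has $O(k^{16})=O(d^{32})$ vertices.

If $G$ has maximum degree at most $d$, then a greedy algorithm finds a colouring $c\colon V(G)\to[k]$ as required by the construction. So we can construct an $H_d$-model of $\overline{X(G,c)}$ in polynomial time. By Lemma~\ref{lem:product} and Theorem~\ref{thm:quoted}\eqref{q:degree}, Maximum Clique is \NP-hard to approximate within $d^{\gamma}/3$ in graphs given with an $H_d$-model.

By Theorem~\ref{thm:quoted}\eqref{q:grid}, there is an absolute constant $C$ such that $H_d$ is a minor of every graph of treewidth at least $d^{C}$. Take $d=\lfloor t^{1/C}\rfloor$ and apply Observation~\ref{obs:minor}. If $t$ is at least a suitable absolute constant $t_0$, then $d$ is large enough and $d^{\gamma}/3\ge t^{\gamma/(2C)}$.

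If $t<t_0$, use the factor $1+\eta$ from Section~\ref{sec:K4}. Any $\delta>0$ with $\delta\le\gamma/(2C)$ and $t_0^{\delta}\le1+\eta$ covers both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
Part (1) is Theorem~\ref{thm:dichotomy}(1). Part (2) follows from Theorem~\ref{thm:dichotomy}(2) and Lemma~\ref{lem:approx}. In part (3), the family $\HH$ contains all planar graphs by Theorem~\ref{thm:quoted}\eqref{q:grid}, so Theorem~\ref{thm:string} applies.
\end{proof}

\begin{remark}
The model in Theorem~\ref{thm:families}(2) cannot be dispensed with in general. The complement of any $3$-colourable graph has a model on a host of treewidth $2$. To see this, take a triangle with one corner for each colour. For each edge of the complement between two different colours, add a vertex adjacent to the two corresponding corners. Represent a vertex by its corner together with the added vertices of its edges.

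A recent preprint~\cite{OpenAI} shows that, for every fixed $0<\eps<1/3$, it is \NP-hard to distinguish $3$-colourable graphs from graphs with $\alpha(G)<\eps|V(G)|$. Given that result, hosts of treewidth $2$ admit no constant-factor approximation without a model unless $\PP=\NP$. With a model, Lemma~\ref{lem:approx} gives the ratio $3/2$. None of our theorems depends on~\cite{OpenAI}.
\end{remark}

\end{document}
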